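\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\para}[1]{\par\medskip\noindent{\bf (#1)}\hspace{.15cm}}
\newcommand{\pf}{\par\medskip{\em Proof.} }
\newcommand{\an}{^{\rm an}}
\newcommand{\red}{\widetilde}
\newcommand{\hres}{\mathscr H}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\res}{{\rm res}}
\newcommand{\dlog}{{\rm dlog}\,}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Berkovich spaces, Wronskians and skeleta of Calabi--Yau varieties in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
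{\bf Abstract.} Let $X$ be a smooth, projective, geometrically connected variety of dimension $n$ over a complete non-Archimedean field, with a nowhere vanishing pluricanonical form $\omega$. Its essential skeleton $\Sk(X)\subset X\an$ is the locus where Temkin's K\"ahler seminorm $\|\omega\|$ is maximal. Two basic facts are known in residue characteristic zero.

\medskip
1) The set $\Sk(X)$ is connected (Musta\c t\u a--Nicaise, over a discretely valued field).

2) It is a finite polyhedron (Musta\c t\u a--Nicaise, Temkin).

\medskip
The proofs use vanishing theorems, and either resolution of singularities or the absence of wild ramification. We obtain the following results without these tools, and without assuming that $X$ has a semistable model.

\medskip
$\bullet$ Statement 1) holds over every non-trivially valued field. In fact every set $\{\|\omega\|\geq c\}$ with $c>0$ is connected.

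$\bullet$ Statement 2) holds for maximally degenerate varieties with trivial canonical bundle over $p$-adic fields. Their skeleton has dimension $n$, and it is the support of the residue of a class in $p$-adic \'etale cohomology.

\medskip
The main tool is a bound for generalized Wronskians which survives interpolation of norms.
}

\section*{Introduction}

A Berkovich space contains many piecewise linear subsets. Ducros has shown that any finite union of preimages of the standard skeleton of a torus of the same dimension is one of them \cite{Duc}. One would like to single out a subset that is intrinsic to the variety. For Calabi--Yau varieties the candidate is the {\em essential skeleton}, introduced by Kontsevich and Soibelman \cite{KS} as the base of the non-Archimedean SYZ fibration. Musta\c t\u a and Nicaise defined it through a weight function over discretely valued fields \cite{MN}. Temkin defined it over any field, as the locus where the K\"ahler seminorm of a volume form is maximal \cite{Tem}. What is known about it is of two kinds.

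\begin{itemize}
\item[A)] {\em Topology.} Over a discretely valued field of residue characteristic zero, the skeleton is connected (\cite{MN}, Theorem 5.3.3). It is moreover a pseudo-manifold with boundary, and a deformation retract of $X\an$ (\cite{NX}, \cite{KNX}). These results rest on vanishing theorems and on the minimal model program.

\item[B)] {\em Finiteness.} The skeleton is a finite polyhedron if the residue characteristic is zero, or if $X$ has a semistable model (\cite{MN}, \cite{Tem}). Temkin points out that the hypothesis on the characteristic seems unavoidable with the available techniques.
\end{itemize}

\noindent{\bf Remarks}

\medskip
$\bullet$ In positive residue characteristic, connectedness is a problem even when a semistable model is given, because the vanishing theorems behind A) fail.

$\bullet$ In the presence of wild ramification the weight function and the K\"ahler seminorm differ; see \cite{JN} for a discussion. We work with Temkin's {\em geometric} seminorm. For a variety with a strictly semistable model, the two definitions give the same skeleton.

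\medskip\noindent{\bf The content of this article}

We prove connectedness in all characteristics. We prove finiteness for maximally degenerate varieties over $p$-adic fields, the case relevant to mirror symmetry, and under a more general cohomological hypothesis. We do not prove finiteness for every Calabi--Yau variety. Nor do we prove the pseudo-manifold property, or the existence of a deformation retraction.

\subsection*{Vocabulary and conventions}

Throughout, $k$ is a complete, non-trivially valued non-Archimedean field, and $X$ is a smooth, projective, geometrically connected $k$-variety of dimension $n\geq1$. We fix a nowhere vanishing section $\omega$ of $(\Omega^n_X)^{\otimes q}$, for some $q\geq1$. For $c>0$ we put
$$W_c=\{x\in X\an:\ \|\omega\|_x\geq c\}.$$
The set $\Sk(X)$ is the locus where $\|\omega\|$ attains its maximum. It is compact and non-empty, and does not depend on $\omega$. The word {\em skeleton} alone has the meaning given in \cite{Duc}; a compact skeleton is a finite polyhedron.

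\subsection*{Connectedness}

{\bf Theorem 2.5.} {\em Every non-empty set $W_c$ is connected. In particular, $\Sk(X)$ is connected.}

\medskip
Two comments are in order.

\medskip
$\bullet$ There is no hypothesis on the characteristic of $k$ or of its residue field, on the value group, or on models of $X$.

$\bullet$ The statement for all $c$ gives a local criterion for a set to be the essential skeleton (2.6). This is how we prove finiteness.

\medskip
Here is the idea of the proof. The condition $\|\omega\|_x\geq c$ is equivalent to a family of {\em multilinear} inequalities on the homogeneous coordinate ring of $X$, which bound Wronskians of all orders. Such inequalities make sense for any norm on that ring, and they are preserved by interpolation between two norms. Wronskians of high order also control the associated spectral norm, which is therefore a supremum of points of $W_c$. If $W_c$ were disconnected, a suitable interpolation would change volumes only to second order, whereas volumes vary linearly.

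Interpolation of norms is the non-Archimedean form of the geodesics in Berndtsson's convexity theorem \cite{Bern}. Convexity along such geodesics was proved in characteristic zero in \cite{XZ} and \cite{BLXZ}, by means of multiplier ideals. Generalized Wronskians are classical, and here they take the place of those ideals. The volume estimate is in the spirit of the differentiability theorem of \cite{BB}.

\subsection*{Finiteness in mixed characteristic}

Suppose that $k$ is algebraically closed, of characteristic $0$ and residue characteristic $p>0$. A class $\beta\in{\rm H}^n_{\text{\rm\'et}}(X,\mu_{p^M}^{\otimes n})$ is locally a sum of symbols. Reducing these symbols, as Bloch and Kato do on smooth models \cite{BK}, gives a {\em residue} at each point. We write $Z(\beta)$ for the set of points where the residue is not zero. For convenience it is defined after an extension of $k$, see (4.1).

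\medskip
{\bf Theorem 4.3.} {\em Assume that $q=1$ and that $Z(\beta)\neq\emptyset$. Then $\Sk(X)$ is a compact connected skeleton, and after extension of scalars it is equal to $Z(\beta)$.}

\medskip
{\bf Theorem 4.4.} {\em Let $X$ be defined over a finite extension of $\QQ_p$, with trivial canonical bundle. Assume that ${\rm H}^n(X_{\CC_p}\an,\QQ)\neq0$. Then $\Sk(X_{\CC_p})$ is a compact connected skeleton of dimension $n$.}

\medskip
We add two comments.

\medskip
$\bullet$ By a theorem of Berkovich \cite{Ber00}, the hypothesis of Theorem 4.4 means that the $\ell$-adic cohomology of degree $n$ has a non-zero part of weight $0$, for $\ell\neq p$. It holds if the monodromy is maximally unipotent.

$\bullet$ The set $Z(\beta)$ is defined without reference to differential forms. Theorem 4.3 thus describes the essential skeleton in terms of \'etale cohomology.

\medskip
The set $Z(\beta)$ lies locally in a finite union of preimages of the standard skeleton, so Ducros's theorem applies to it. Consider a point of $Z(\beta)$ where $\|\omega\|$ is as {\em small} as possible. A second use of Wronskians, over the residue field, shows that $\omega$ is there approximately a multiple of a logarithmic form. It follows that this point is a local {\em maximum} of $\|\omega\|$ on $X\an$, and connectedness finishes the proof.

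\setcounter{section}{-1}
\section{Reminders, notation, preliminaries}

\para{0.1} Valuations are written multiplicatively. Residue fields and residue classes carry a tilde. We call a valued field {\em large} if it is algebraically closed and spherically complete, with value group $\RR_{>0}$. Every complete field embeds in a large one. Over a large field, any two norms on a finite-dimensional space have a common orthogonal basis (\cite{BE}, \S1).

\subsection*{The K\"ahler seminorm}

\para{0.2} Let $\kappa$ be an algebraically closed field with an absolute value, possibly trivial. Let $F/\kappa$ be a function field of transcendence degree $n$. For $f\in(F^\times)^n$ we put $df=df_1\wedge\dots\wedge df_n$ and $\dlog f=df/(f_1\cdots f_n)$. A {\em logarithmic form} is a $\ZZ$-linear combination of forms $\dlog f$.

If $t$ is a separating transcendence basis, there is a unique homomorphism of $\kappa$-algebras $F\to F[[s_1,\dots,s_n]]$ which lifts the identity and sends $t$ to $t+s$. We call it the {\em Taylor map} and write it $f\mapsto\sum_I D^I(f)s^I$. The partial derivatives are denoted by $\partial_i$.

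Let $v$ be an absolute value on $F$ extending that of $\kappa$. For $\eta\in\Omega^n_{F/\kappa}$ put
$$\|\eta\|_v=\inf\{|\eta/\dlog f|_v:\ f\in(F^\times)^n,\ df\neq0\}.$$
This is the largest seminorm on the line $\Omega^n_{F/\kappa}$ such that $\|df\|_v\leq\prod|f_i|_v$ for all $f$. It induces a seminorm on every tensor power. Logarithmic forms have seminorm at most $1$.

Suppose that $\|\eta\|_v>0$ and let $0<\epsilon<1$. Choose $t$ with $|\eta/\dlog t|_v\leq\epsilon^{-1}\|\eta\|_v$. Replacing one $t_i$ by $f$ in the definition gives
$$|t_i\partial_i f|_v\leq\epsilon^{-1}|f|_v\qquad(f\in F).\eqno(*)$$

A Krull valuation on $F$ extending that of $\kappa$ is {\em Gauss in} $t\in (F^\times)^n$ if $|\sum a_It^I|=\max|a_I|\,|t|^I$ for every polynomial over $\kappa$. It is {\em Abhyankar} if it is Gauss in some $n$-tuple.

\para{0.3} {\bf Lemma.} {\em If $\|\dlog f\|_v=1$, then $v$ is Gauss in $f$. Hence $v$ is Abhyankar as soon as some logarithmic form has seminorm $1$.}

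\pf For $\Phi=\sum a_IT^I$ put $\|\Phi\|=\max|a_I|\,|f|^I$. Suppose that $|\Phi(f)|<\|\Phi\|$ for some $\Phi$, and take $\Phi$ of minimal degree. We may assume that all its monomials have the same norm. It is not constant.

If the residue characteristic is $p>0$ and all exponents are divisible by $p$, then $\Phi$ is a $p$-th power up to terms of smaller norm. This contradicts minimality. So $\|T_i\partial_i\Phi\|=\|\Phi\|$ for some $i$. By minimality, $|f_i(\partial_i\Phi)(f)|=\|\Phi\|$. The form $f_i(\partial_i\Phi)(f)\,\dlog f$ is obtained from $\dlog f$ by replacing $df_i/f_i$ with $d(\Phi(f))$. Therefore $\|\dlog f\|_v\leq|\Phi(f)|/\|\Phi\|<1$.~$\Box$

\para{0.4} Assume that $k$ is algebraically closed, and let $F=k(X)$. A point of $X\an$ is {\em birational} if it is an absolute value on $F$. Temkin's seminorm $\|\omega\|_x$ is given by (0.2) at birational points, and it vanishes at the other points. It depends only on $\hres(x)$ and on the image of $\omega$ in the completed module of differentials of that field (\cite{Tem}, \S\S5--6). For a general field $k$, the geometric seminorm is computed over the completed algebraic closure.

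Let $\mathfrak p$ be a non-zero prime of a smooth integral $\kappa$-algebra $B$ of dimension $n$. Since $\kappa$ is perfect, there is $f\in B^n$ with $f_1\in\mathfrak p$ such that $df$ generates $\Omega^n$ at $\mathfrak p$. It follows that $x\in W_c$ if and only if
$$|((df)^{\otimes q}/\omega)(x)|\leq c^{-1}\prod|f_i(x)|^q$$
for all rational functions $f_i$ regular at $x$. In particular $W_c$ is compact.

\para{0.5} {\em Extension of scalars.} Let $k\subset k'$ be algebraically closed complete fields. We claim that $W_c$ is the image of the corresponding subset of $X_{k'}\an$.

If $x'$ lies over $x$, then $\|\omega\|_{x'}\leq\|\omega\|_x$, since the infimum is taken over more tuples. Conversely, let $x\in W_c$. The tensor norm on $F\otimes_kk'$ is multiplicative (\cite{Poi}, \S3), so it defines a birational point $x'$ over $x$. Inequality $(*)$ extends to $F\otimes_kk'$ and to its fraction field. Hence $\|\eta\|_{x'}\geq\epsilon^n|\eta/\dlog t|_x\geq\epsilon^n\|\eta\|_x$, and we let $\epsilon$ tend to $1$.

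\subsection*{Abhyankar valuations and skeleta}

\para{0.6} A {\em chart} for a Krull valuation on $F$ is a triple $(t,h,P)$ with the following properties:

\medskip
$\bullet$ the valuation is Gauss in $t$, and $F=\kappa(t)(h)$;

$\bullet$ $P$ is a monic polynomial over the valuation ring $O_0$ of $\kappa(t)$, with $P(h)=0$ and $|P'(h)|=1$.

\medskip
Every Abhyankar valuation has a chart. Indeed, by \cite{KK}, Theorem 3.4, there is $t$ such that the valuation is Gauss in $t$ and $F$ lies in the absolute inertia field of $\kappa(t)$. One then applies the structure theorems for local \'etale algebras (\cite{Ray}, Chapters V and X). Conversely, given a chart, the valuation ring of $F$ is a localization of the \'etale $O_0$-algebra $(O_0[T]/P)[1/P']$, since the localizations of that algebra at primes are valuation rings.

Let $k$ be large, and let $x$ be a birational point with a chart. Rescale so that $|t_i|_x=1$. Then the valuation ring of $x$ is a localization of an \'etale $k^\circ[t]$-algebra. So $\red t$ is a separating transcendence basis of $\red F$, and the $D^I$ preserve the valuation ring and reduce to the corresponding operators on $\red F$. In particular $\|\dlog t\|_x=1$, and $\|\omega\|_x>0$.

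A form $\eta=g\,dt$ with $|g|_x\leq1$ has a {\em reduction} $\red\eta=\red g\,d\red t$. It is non-zero if and only if $\|\eta\|_x=1$. If all $|f_i|_x=1$, the reduction of $\dlog f$ is $\dlog\red f$. Thus reduction does not depend on the chart, and it sends logarithmic forms to logarithmic forms.

\para{0.7} Let $k$ be algebraically closed, and let $S_n\subset\mathbb G_m^{n,\rm an}$ be the set of points that are Gauss in the coordinates. We use the skeleta of \cite{Duc}, \S4, with slopes in $\QQ$ and constants in $|k^\times|$. On a skeleton, the absolute value of every invertible analytic function is piecewise linear. We need three facts.

\begin{itemize}
\item[a)] Let $V\subset X\an$ be a strictly affinoid domain and let $\phi_1,\dots,\phi_m$ be morphisms $V\to\mathbb G_m^{n,\rm an}$. Then $\bigcup\phi_j^{-1}(S_n)$ is a compact skeleton of dimension at most $n$ (\cite{Duc}, Theorem 5.1).
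\item[b)] The restriction of $\|\omega\|$ to such a skeleton is piecewise linear, and in particular continuous (\cite{Tem}, \S8.1).
\item[c)] A piecewise linear subspace of a skeleton is a skeleton. Being a skeleton can be checked on a G-covering by strictly affinoid domains (\cite{Duc}, \S4).
\end{itemize}

\section{Wronskians and seminorms}

\para{1.1} Let $F/\kappa$ be as in (0.2). For $\ell\geq1$ put
$$N=\binom{n+\ell}{n},\qquad w=\sum_{|I|\leq\ell}I_1=\frac{\ell N}{n+1}=\binom{n+\ell}{n+1}.$$
The {\em Wronskian of order $\ell$} of $f_1,\dots,f_N\in F$ is
$$\Wr_\ell(f_1,\dots,f_N)=\det(D^If_j)_{|I|\leq\ell,\,j\leq N}\cdot(dt)^{\otimes w}.$$
This is the wedge product of the $\ell$-jets of the $f_j$. The module of $\ell$-jets is filtered with quotients ${\rm Sym}^i\,\Omega^1$, so its determinant is $(\Omega^n)^{\otimes w}$. Hence the Wronskian does not depend on $t$, and it is regular wherever the $f_j$ are regular on a smooth model. It is $\kappa$-multilinear.

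Multiplication by the jet of $g$ is triangular, so
$$\Wr_\ell(gf_1,\dots,gf_N)=g^N\,\Wr_\ell(f_1,\dots,f_N).$$
The matrix of the $D^I(t^{I'})$ is unitriangular. Taking $t_i=a_i/a_0$, we deduce the following identity whenever $\Wr_1(a_0,\dots,a_n)\neq0$:
$$\Wr_\ell\big((a^I)_{I\in\NN^{n+1},\,|I|=\ell}\big)=\pm\Wr_1(a_0,\dots,a_n)^{\otimes w}.\eqno(**)$$

\para{1.2} {\bf Proposition.} {\em Let $k$ be large and let $x\in X\an$ satisfy $\|\omega\|_x>0$.

1) Let $\varpi\in k$ with $0<|\varpi|<1$. There is a separating transcendence basis $t$ of $F$ with $|t_i|_x=1$ such that $|D^If|_x\leq|\varpi|^{-2|I|}|f|_x$ for all $I$ and all $f\in F$.

2) For all $\ell$ and all $f_j\in F$, we have $\|\Wr_\ell(f_1,\dots,f_N)\|_x\leq\prod|f_j|_x$.}

\pf Let $O$ be the valuation ring of $x$. By $(*)$ we can choose $t$ with $|t_i|_x=1$ and $\varpi\,\partial_i(O)\subset O$ for all $i$.

Since $k$ is algebraically closed, the cotangent complex of $O/k^\circ$ is concentrated in degree $0$, and $\Omega^1_{O/k^\circ}$ is torsion-free (\cite{GR}, Theorems 6.5.8 and 6.5.20). Thus $\Omega^1_{O/k^\circ}$ embeds in $\Omega^1_{F/k}$. The cotangent complex of $O$ over $k^\circ[t]$ is therefore the module
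$$Q=\Omega^1_{O/k^\circ}\Big/\bigoplus O\,dt_i,$$
and $\varpi Q=0$.

For $j\geq1$ consider the subring
$$B_j=O\oplus\bigoplus_{1\leq|I|\leq j}\varpi^{1-2|I|}O\,s^I\ \subset\ F[s]/(s)^{j+1}.$$
It is a $k^\circ[t]$-algebra through $t\mapsto t+s$. We show by induction that the Taylor map sends $O$ into $B_j$. For $j=1$ this is the choice of $t$.

Let $j\geq2$. Let $B'_j\subset B_j$ be the subring where the coefficients of degree $j$ lie in $\varpi^{2-2j}O$. Both $B'_j$ and $B_j$ are square-zero extensions of $B_{j-1}$, with respective ideals $\mathfrak m'$ and $\mathfrak m=\varpi^{-1}\mathfrak m'$. The obstruction to lifting $O\to B_{j-1}$ to $B_j$ lies in ${\rm Ext}^1_O(Q,\mathfrak m)$. It is the image of the analogous obstruction in ${\rm Ext}^1_O(Q,\mathfrak m')$ (\cite{Ill}, III.2.2). The map between these two groups is multiplication by $\varpi$ up to an isomorphism, so it is zero. A lift therefore exists. It extends to $F$, and by uniqueness it is the Taylor map. This proves 1).

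Since $\sum_{|I|\leq\ell}|I|=nw$ and $\|dt\|_x\leq1$, we get
$$\|\Wr_\ell(f_1,\dots,f_N)\|_x\leq|\varpi|^{-2nw}\prod|f_j|_x.$$
Letting $|\varpi|$ tend to $1$ gives 2).~$\Box$

\subsection*{Graded algebras stable under Wronskians}

\para{1.3} We return to the setting of (0.2), and fix a non-zero $\omega\in(\Omega^n_{F/\kappa})^{\otimes q}$. Call $\ell$ {\em admissible} if $q$ divides $w$. There are arbitrarily large admissible $\ell$. For such an $\ell$, define elements of $F$ by
$$[f_1,\dots,f_N]=\Wr_\ell(f_1,\dots,f_N)/\omega^{\otimes w/q},\qquad J(a_0,\dots,a_n)=\Wr_1(a_0,\dots,a_n)^{\otimes q}/\omega.$$

Let $A=\bigoplus_{m\geq0}A_m$ be a graded $\kappa$-algebra whose pieces are finite-dimensional subspaces of $F$, with the product induced by that of $F$. Elements are always taken homogeneous, with a specified degree. We assume that $A_0=\kappa$, that $A_1$ contains the function $1$, and that every element of $F$ is a quotient of two elements of the same $A_m$. We say that $A$ is {\em stable} if
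$$[A_m,\dots,A_m]\subset A_{Nm}\quad\text{and}\quad J(A_m,\dots,A_m)\subset A_{q(n+1)m}$$
for all $m$ and all admissible $\ell$.

\para{1.4} A {\em graded seminorm} $\chi$ on $A$ is a family of ultrametric $\kappa$-seminorms on the $A_m$ with $\chi(1)=1$ in degree $0$ and $\chi(fg)\leq\chi(f)\chi(g)$. We say that $f$ is {\em multiplicative for} $\chi$ if $\chi(f)>0$ and $\chi(fg)=\chi(f)\chi(g)$ for all $g$. We use two standard operations (\cite{BGR}, \S1.3.2).

\medskip
$\bullet$ The {\em spectral seminorm} $\rho(f)=\lim\chi(f^j)^{1/j}$ is a power-multiplicative graded seminorm, and $\rho\leq\chi$.

$\bullet$ Let $\rho$ be power-multiplicative and let $\rho(b)>0$. Then $\rho_b(f)=\lim\rho(b^jf)/\rho(b)^j$ is a power-multiplicative graded seminorm, and $\rho_b\leq\rho$. The element $b$ is multiplicative for it, with $\rho_b(b)=\rho(b)$. Elements that are multiplicative for $\rho$ remain so, with the same value.

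\medskip
Let $A$ be stable and let $c>0$. We consider two conditions on $\chi$. In each of them the arguments range over elements of a common degree, and in the first one $\ell$ ranges over the admissible orders:
$$\chi([f_1,\dots,f_N])\leq c^{-w/q}\prod\chi(f_j),\eqno({\rm Wr}_c)$$
$$\chi(J(a_0,\dots,a_n))\leq c^{-1}\prod\chi(a_i)^q.\eqno({\rm J}_c)$$
The next lemma is the reason for using Wronskians of all orders.

\para{1.5} {\bf Lemma.} {\em Let $\chi$ be a graded seminorm with spectral seminorm $\rho$. Let $\rho'$ be a power-multiplicative graded seminorm such that
$$\rho'([f_1,\dots,f_N])\leq c^{-w/q}\prod\chi(f_j)$$
for all admissible $\ell$ and all $f_j$ of a common degree. Then $\rho'(J(a_0,\dots,a_n))\leq c^{-1}\prod\rho(a_i)^q$. In particular, if $\chi$ satisfies $({\rm Wr}_c)$ then $\rho$ satisfies $({\rm J}_c)$.}

\pf We may assume that $J(a)\neq0$. Given $\epsilon>0$, there is $C$ such that $\chi(a^I)\leq C\prod(\rho(a_i)+\epsilon)^{I_i}$ for all $I$. Apply the hypothesis to the monomials of degree $\ell$ in the $a_i$. Each $a_i$ occurs with total exponent $w$, so $(**)$ gives
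$$\rho'(J(a))^{w/q}\leq c^{-w/q}\,C^N\prod(\rho(a_i)+\epsilon)^w.$$
Since $N/w=(n+1)/\ell$, the lemma follows by letting $\ell\to\infty$ and then $\epsilon\to0$.~$\Box$

\para{1.6} {\bf Lemma.} {\em Let $\rho$ be power-multiplicative and satisfy $({\rm J}_c)$.

1) If $\rho(b)>0$, then $\rho_b$ satisfies $({\rm J}_c)$.

2) There is a multiplicative graded seminorm $u\leq\rho$ which satisfies $({\rm J}_c)$, and such that $u(f)=\rho(f)$ whenever $f$ is multiplicative for $\rho$.}

\pf For 1), apply $({\rm J}_c)$ to the elements $b^ja_i$, and use $J(b^ja_0,\dots,b^ja_n)=b^{jq(n+1)}J(a_0,\dots,a_n)$.

For 2), consider the power-multiplicative graded seminorms below $\rho$ which satisfy $({\rm J}_c)$, and for which the multiplicative elements of $\rho$ are multiplicative with the same value. This class is closed under infima of chains, so it has a minimal element $u$. If $u(b)>0$, then $u_b$ belongs to the class by 1). Hence $u_b=u$, and $b$ is multiplicative for $u$.~$\Box$

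\para{1.7} {\bf Lemma.} {\em Let $u$ be multiplicative and satisfy $({\rm J}_c)$. Let $b$ have positive degree and $u(b)>0$. Assume that $A[1/b]_0$ is a smooth $\kappa$-algebra of finite type, and that $\omega$ generates $(\Omega^n)^{\otimes q}$ on its spectrum. Then $u$ has trivial kernel, and $|f/g|_v=u(f)/u(g)$, for $f,g$ of the same degree, defines an absolute value $v$ on $F$ with $\|\omega\|_v\geq c$.}

\pf The seminorm $u$ induces a multiplicative seminorm $v$ on $A[1/b]_0$. If $t_i=a_i/a_0$, then $J(a)=a_0^{q(n+1)}(dt)^{\otimes q}/\omega$. So $({\rm J}_c)$ gives
$$|(dt)^{\otimes q}/\omega|_v\leq c^{-1}\prod|t_i|_v^q$$
for all $t_i\in A[1/b]_0$. By the remark on primes in (0.4), the kernel of $v$ is zero. The same inequality then follows for all $t_i\in F$, by taking a common denominator $a_0$.~$\Box$

\section{Connectedness}

In (2.1)--(2.4) the field $k$ is large.

\para{2.1} Choose a very ample line bundle $L$ whose ring of sections $R=\bigoplus R_m$ is generated in degree $1$. Dividing by the powers of a non-zero section of $L$, we regard each $R_m$ as a subspace of $F$. By (1.1), a Wronskian of sections of $L^m$ is a section of $L^{Nm}\otimes(\Omega^n_X)^{\otimes w}$. Since $\omega$ has no zeros, $R$ is stable.

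A {\em cone point} is a multiplicative graded seminorm $u$ on $R$ which is not zero on $R_1$. It lies over a point of $X\an$, which determines the ratios $u(f)/u(g)$ for $f,g$ of the same degree. Every point of $X\an$ lifts to a cone point, uniquely up to rescaling by $\lambda^m$ on $R_m$. An inequality such as $u\leq e^{\Lambda m}u'$ is understood to hold on $R_m$ for all $m$.

\para{2.2} {\bf Proposition.} {\em Every cone point over $W_c$ satisfies $({\rm Wr}_c)$. Conversely, let $\chi$ be a graded norm satisfying $({\rm Wr}_c)$, whose spectral seminorm $\rho$ is a norm. Then, in positive degrees,
$$\rho=\sup\{u:\ u\text{ is a cone point over }W_c,\ u\leq\chi\}.$$}

\pf The first assertion is Proposition 1.2. For the second, a cone point below $\chi$ is below $\rho$. Now let $f\neq0$ have positive degree. By Lemma 1.5, $\rho$ satisfies $({\rm J}_c)$. Lemma 1.6, applied to $\rho_f$, gives a multiplicative $u\leq\rho$ satisfying $({\rm J}_c)$ with $u(f)=\rho(f)$. By Lemma 1.7 with $b=f$, it is a cone point over $W_c$.~$\Box$

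\subsection*{Two estimates}

\para{2.3} {\bf Lemma.} {\em Let $x$ be a cone point over $W_c$ and let $z$ be any cone point. Then $z\leq e^{\Lambda m}x$ for some $\Lambda$.}

\pf Choose $\sigma\in R_1$ with $z(\sigma)>0$. Let $k'$ be an algebraically closed complete field containing the completed residue fields of the points underlying $x$ and $z$. These points define $P,Q\in X(k')$. We must prove that $|f(Q)|\leq e^{\Lambda m}|f(P)|$ for $f\in R_m/\sigma^m$.

Take $t$ as in Proposition 1.2. It is \'etale at $P$, and the Taylor map is the expansion in the local coordinates $t-t(P)$. So there is a neighborhood $U$ of $P$ in $X_{k'}\an$ on which $|f|\leq|f(P)|$, for all $m$ and all $f\in R_m/\sigma^m$.

We may assume that $P\neq Q$. Let $C$ be the normalization of an irreducible curve through $P$ and $Q$, and lift both points to $C$. Choose a small open disc around $P$ whose closure maps into $U$ and does not contain $Q$. Let $\zeta$ be its boundary point.

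By Riemann--Roch there is a function $h$ on $C$ with poles only at $P$, whose divisor of zeros contains ${\rm div}(\sigma)$, and with $h(Q)\neq0$. Then $h^mf$ has poles only at $P$. The maximum principle on the complement of the disc gives
$$|h(Q)|^m|f(Q)|\leq|h(\zeta)|^m|f(\zeta)|\leq|h(\zeta)|^m|f(P)|.\quad\Box$$

\para{2.4} Let $\chi,\chi'$ be two norms on $R_m$, with a common orthogonal basis $(e_i)$. We call the numbers $\chi(e_i)/\chi'(e_i)$ their {\em ratios}, and put
$$\vol_m(\chi,\chi')=\sum_i\log\frac{\chi(e_i)}{\chi'(e_i)}.$$
This is the logarithm of the quotient of the induced norms on $\det R_m$ (\cite{BE}, \S2). Hence $\vol_m(\chi,\chi'')=\vol_m(\chi,\chi')+\vol_m(\chi',\chi'')$.

\medskip
{\bf Lemma.} {\em Let $x$ be a cone point over $W_c$, and let $\chi$ be a graded norm with $x\leq\chi\leq e^{\Lambda m}x$. Let $\rho$ be its spectral seminorm. Then $\vol_m(\chi,\rho)=o(m^{n+1})$.}

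\pf We use the Chebyshev transform of \cite{WN}. Choose a $k$-point of $X$, local coordinates $z$ and a local trivialization of $L$. Order the monomials lexicographically. Let $\Gamma$ be the semigroup of pairs $(m,\gamma)$ such that $z^\gamma$ is the lowest monomial of an element of $R_m$. It generates $\ZZ^{n+1}$, and the points $\gamma/m$ lie in a compact convex set $\Delta$, the Okounkov body. For a norm $\chi'$ put
$$\chi'[m,\gamma]=\inf\{\chi'(f):\ f\in R_m,\ f=z^\gamma+\text{higher terms}\}.$$
The determinant norm of a filtered space is the product of the norms of the graded pieces. So
$$\vol_m(\chi,\rho)=\sum_\gamma\log\frac{\chi[m,\gamma]}{\rho[m,\gamma]}.$$
Each term lies between $0$ and $\Lambda m$, because $x\leq\rho\leq\chi$.

The function $\log\chi[m,\gamma]$ is subadditive on $\Gamma$. It is at least $-Cm$ for some $C$. To see this, apply Lemma 2.3 to the Gauss point of a small polydisc in the coordinates $z$, and use the Cauchy estimates.

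By \cite{WN}, Theorem 3.1, there is then a convex function $\psi$ on the interior of $\Delta$ such that $m^{-1}\log\chi[m,\gamma]\to\psi(\xi)$ whenever $m\to\infty$ and $\gamma/m$ tends to an interior point $\xi$. Since $\chi(f^j)\geq\chi[jm,j\gamma]$, we also have $\log\rho[m,\gamma]\geq m\psi(\gamma/m)$ when $\gamma/m$ is interior.

The terms of the sum are therefore $o(m)$, uniformly for $\gamma/m$ in a compact subset of the interior of $\Delta$. Given $\epsilon>0$, this subset can be chosen so that at most $\epsilon m^n$ terms remain for large $m$.~$\Box$

\subsection*{The connectedness theorem}

\para{2.5} {\bf Theorem.} {\em Let $k$ be any complete, non-trivially valued field. Every non-empty set $W_c$ is connected. In particular, $\Sk(X)$ is connected.}

\pf By (0.4) and (0.5) we may assume that $k$ is large. Suppose that $W_c$ is the disjoint union of two non-empty compact sets $W'$ and $W''$.

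\para{2.5.1} {\em A family of norms.} Choose cone points $x$ over $W'$ and $y$ over $W''$. By Lemma 2.3, after rescaling $x$, we have $x\leq y\leq e^{\Lambda m}x$ for some $\Lambda>0$. Put
$$\alpha=\sup\{u:\ u\text{ is a cone point over }W',\ u\leq y\}.$$
This is a power-multiplicative graded norm, and $x\leq\alpha\leq y$. By Proposition 2.2, both $\alpha$ and $y$ satisfy $({\rm Wr}_c)$.

In each $R_m$ choose a basis $(e_i)$ which is orthogonal for $\alpha$ and for $y$. For $0<\tau<1$, let $\chi_\tau$ be the norm for which this basis is orthogonal and $\chi_\tau(e_i)=\alpha(e_i)^{1-\tau}y(e_i)^\tau$. Then $\chi_\tau(f)\leq\alpha(f)^{1-\tau}y(f)^\tau$ for all $f$.

A multilinear map which obeys a given bound for $\alpha$ and for $y$ obeys the same bound for $\chi_\tau$, since it suffices to check this on basis vectors. So $\chi_\tau$ is a graded norm and satisfies $({\rm Wr}_c)$. Let $\rho_\tau$ be its spectral seminorm. We have
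$$\alpha\leq\rho_\tau\leq\chi_\tau\leq y,\qquad\chi_\tau\leq e^{\tau\Lambda m}\alpha.$$
By the definition of $\chi_\tau$ and the lemma of (2.4),
$$\vol_m(\rho_\tau,\alpha)=\tau\,\vol_m(y,\alpha)+o(m^{n+1}).\eqno(1)$$

By Proposition 2.2, $\rho_\tau$ is a supremum of cone points $u\leq\chi_\tau$ lying over $W_c$. If such a $u$ lies over $W'$, then $u\leq y$, and hence $u\leq\alpha$ by the definition of $\alpha$.

\para{2.5.2} {\em Separating the two parts.} Consider the functions $\log(\max_i|a_i|/\max_j|b_j|)$ on $X\an$, where $(a_i)$ and $(b_j)$ are finite families in some $R_d$, each without common zero. These functions form a group which is closed under maxima, contains the constants and separates points. By the Stone--Weierstrass theorem their $\QQ$-span is dense in the continuous functions. So one of them is $\geq0$ on $W'$ and $\leq-1$ on $W''$.

Adjoin indeterminates $T_i,T'_j$ to $k$ with the Gauss norm, and extend all our norms and cone points by the Gauss formula. This preserves orthogonal bases, ratios, multiplicativity, and the descriptions of $\alpha$ and $\rho_\tau$ as suprema. We keep the same notation. Put $a=\sum T_ia_i$ and $b=\sum T'_jb_j$. For the cone points under consideration,
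$$u(b)\leq u(a)\ \text{ over }W',\qquad u(a)\leq e^{-1}u(b)\ \text{ over }W''.$$
In particular $\alpha(b^jf)\leq\alpha(a^jf)$ for all $f$ and all $j$.

\para{2.5.3} {\em A lower bound.} Let $j=\lfloor m/2d\rfloor$. For $f\in R_{m-jd}$ we have
$$\alpha(b^jf)\leq\alpha(a^jf)\leq y(a^jf)\leq e^{-j}y(b^jf).$$
So the subspace $b^jR_{m-jd}$ meets trivially the span of the basis vectors on which $y/\alpha<e^j$. At least $\dim R_{m-jd}$ of the ratios of $y$ to $\alpha$ are therefore $\geq e^j$. All the others are $\geq1$. Hence there is $\epsilon>0$ such that, for large $m$,
$$\vol_m(y,\alpha)\geq\epsilon\,m^{n+1}.\eqno(2)$$

\para{2.5.4} {\em An upper bound.} Let $\tau$ be small and let $j=\lceil\tau\Lambda m\rceil$. Let $f\in R_{m-jd}$, and let $u\leq\chi_\tau$ be a cone point over $W''$. Then
$$u(a^jf)\leq e^{-j}u(b^jf)\leq e^{-j+\tau\Lambda m}\alpha(b^jf)\leq\alpha(a^jf).$$
The same conclusion holds for $u$ over $W'$, by (2.5.1). So $\rho_\tau=\alpha$ on the subspace $a^jR_{m-jd}$.

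This subspace has codimension at most $C(\tau m+1)m^{n-1}$, with $C$ independent of $\tau$. It meets trivially the span of the common orthogonal basis vectors on which $\rho_\tau>\alpha$. Thus at most $C(\tau m+1)m^{n-1}$ of the ratios of $\rho_\tau$ to $\alpha$ differ from $1$, and each of them is at most $e^{\tau\Lambda m}$. Hence
$$\vol_m(\rho_\tau,\alpha)\leq C\Lambda\tau^2m^{n+1}+O(m^n).\eqno(3)$$

Together, (1), (2) and (3) give $\epsilon\tau\leq C\Lambda\tau^2$ for all small $\tau>0$. This is absurd.~$\Box$

\para{2.6} {\bf Corollary.} {\em Let $Z\subset X\an$ be a non-empty compact set on which $\|\omega\|$ is equal to a constant $c>0$. If $Z$ has a neighborhood $U$ such that $\|\omega\|<c$ on $U\setminus Z$, then $Z=W_c=\Sk(X)$.}

\pf The set $Z$ is open and closed in $W_c$.~$\Box$

\para{2.7} {\bf Corollary.} {\em Let $k$ be algebraically closed. Every connected finite topological covering of $X\an$ remains connected over $\Sk(X)$.}

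\pf By GAGA, such a covering is the analytification of a connected finite \'etale cover $Y\to X$. It induces isomorphisms on completed residue fields, so the preimage of $\Sk(X)$ is $\Sk(Y)$. Apply Theorem 2.5 to $Y$.~$\Box$

\section{Logarithmic forms}

In this section $k$ is large and $q=1$. The seminorm of a rational form is taken to be zero at non-birational points. The first lemma says that on the residue field of an Abhyankar point, the reduction of $\omega$ behaves like a form without zeros on a normal projective variety.

\para{3.1} {\bf Lemma.} {\em Let $x$ be an Abhyankar point with $\|\omega\|_x=1$, and let $\red F$ be its residue field. Let $g\in\red F\setminus\red k$. There is an absolute value $v$ on $\red F$, trivial on $\red k$, such that $|g|_v>1$ and $\|g\,\red\omega\|_v\geq1$.}

\pf Extracting $p$-th roots if necessary, we may assume that $dg\neq0$. We shall find $v$ with $|g|_v=e$ and $\|\red\omega\|_v\geq e^{-1}$.

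\para{3.1.1} {\em The reduced algebra.} Let $R_m\subset F$ be as in (2.1). Put
$$G_m=\{\red f:\ f\in R_m,\ |f|_x\leq1\}\subset\red F.$$
Then $\dim G_m\leq\dim R_m=O(m^n)$, and $G=\bigoplus G_m$ is an algebra as in (1.3). By (0.6), Wronskians commute with reduction. So $G$ is stable with respect to $\red\omega$.

The field $\red F$ has transcendence degree $n$. Hence $x$ is the unique Shilov point of some strictly affinoid domain, which we may take disjoint from the zeros of the section used in (2.1). The reduction of its algebra is a finitely generated $\red k$-algebra $B$ with fraction field $\red F$ (\cite{Ber90}, Proposition 2.4.4). All the $G_m$ lie in $B$.

Write $g$ and generators of $B$ as quotients of elements of $G$. Multiply the denominators together, and multiply by one more suitable element of $G$. We obtain a non-zero $b\in G_d$, with $d\geq1$, such that:

\medskip
$\bullet$ $a:=gb$ belongs to $G_d$;

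$\bullet$ $G[1/b]_0=B[1/b]$ is smooth, and $\red\omega$ generates $\Omega^n$ on its spectrum.

\para{3.1.2} {\em A seminorm.} For $f\in G_m\setminus\{0\}$, let $\delta(f)$ be the largest $j$ such that $f,gf,\dots,g^jf$ all lie in $G_m$. It is finite because $g$ is transcendental. The formula $\chi(f)=e^{-\delta(f)}$ defines a graded norm on $G$ with $\chi\leq1$. Let $\rho$ be its spectral seminorm.

We claim that $\rho(b)>0$. Choose $a_1,\dots,a_n$ in some $G_{d'}$ such that $g,a_2/a_1,\dots,a_n/a_1$ are algebraically independent. The elements $g^jb^ma^I$, for $0\leq j\leq\delta(b^m)$ and $I\in\NN^n$ with $|I|=m$, are linearly independent in $G_{m(d+d')}$. Counting dimensions gives $\delta(b^m)=O(m)$, which proves the claim.

Put $\rho'=\rho_b$. For all $f\neq 0$ we have $\delta(af)=\delta(bf)-1$. By iteration, $\chi(a^jf)=e^j\chi(b^jf)$. It follows that $\rho(af)=e\,\rho(bf)$, and then that $\rho'(af)=e\,\rho(b)\rho'(f)$. Thus $\rho'$ extends to $G[1/b]$, where multiplication by $g$ multiplies it by $e$.

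\para{3.1.3} {\em The Wronskian bound.} Let $f_1,\dots,f_N\in G_m$ be non-zero. Put $\delta_j=\delta(f_j)$ and $\mu=\sum\delta_j-w$. We claim that
$$\rho'([f_1,\dots,f_N])\leq e^{-\mu}=e^w\prod\chi(f_j).$$
This is clear if $\mu\leq0$, so assume that $\mu>0$. Let $z$ be an indeterminate, treated as a constant, and put
$$\Phi(z)=[(z-g)^{\delta_1}f_1,\dots,(z-g)^{\delta_N}f_N].$$
By multilinearity and stability, $\Phi$ has coefficients in $G_{Nm}$. Its coefficient in degree $\sum\delta_j$ is $[f_1,\dots,f_N]$, and there are no terms of higher degree.

Compute $\Phi$ in a separating basis with $t_1=g$. Then $D^I((z-g)^{\delta_j}f_j)$ vanishes at $z=g$ to order at least $\delta_j-I_1$. Since $\sum_II_1=w$, we get $\Phi=(z-g)^\mu\Phi_1$. The polynomial $\Phi_1$ has coefficients in $G[1/b]_{Nm}$, and one of them is $[f_1,\dots,f_N]$.

Multiplication by $z-g$ multiplies the largest $\rho'$-value of the coefficients of a polynomial by $e$. The coefficients of $\Phi$ have $\rho'$-value at most $1$. The claim follows.

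\para{3.1.4} {\em Conclusion.} Lemma 1.5 gives $\rho'(J(a_0,\dots,a_n))\leq e\prod\rho(a_i)$ for all $a_i$ of a common degree. Replace $a_i$ by $b^ja_i$ and let $j\to\infty$. This shows that $\rho'$ satisfies $({\rm J}_{1/e})$. The elements $a$ and $b$ are multiplicative for $\rho'$. Lemmas 1.6 and 1.7 now give an absolute value $v$ with $|g|_v=e$ and $\|\red\omega\|_v\geq e^{-1}$.~$\Box$

\para{3.2} {\bf Proposition.} {\em Let $\theta$ be a logarithmic form and let $x$ be a point with $\|\theta\|_x=1$. Assume that $\|\omega\|_{x'}\geq\|\omega\|_x$ for all $x'$ near $x$ such that $\|\theta\|_{x'}=1$. Then $\|\lambda\omega-\theta\|_x<1$ for some $\lambda\in k^\times$.}

\pf The point $x$ is Abhyankar by Lemma 0.3. Rescale $\omega$ so that $\|\omega\|_x=1$, and write $\theta=g\omega$. Then $|g|_x=1$. If $\red g\in\red k$, any lift $\lambda$ of $\red g$ works. Suppose that $\red g\notin\red k$.

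Lemma 3.1 gives $v$ with $|\red g|_v>1$ and $\|\red\theta\|_v\geq1$. Since $\red\theta$ is logarithmic, $v$ is Abhyankar by Lemma 0.3. Let $\nu$ be the composite of $x$ and $v$. It takes values in $\RR_{>0}^2$, ordered lexicographically:
$$|f|_\nu=\big(|f|_x,\ |\red{f/\lambda}|_v\big),\qquad\text{where }\lambda\in k,\ |\lambda|=|f|_x.$$
This valuation is Abhyankar, so it has a chart $(t,h,P)$. We may assume that $|t_i|_\nu=(1,r_i)$. The same triple is a chart for $x$. Therefore
$$|\theta/\dlog t|_\nu=\big(1,|\red\theta/\dlog\red t\,|_v\big)\geq1.$$

Fix a neighborhood $U$ of $x$ defined by finitely many strict inequalities on an affine open set. Take this open set so small that all the functions involved are regular on it. The valuation $\nu$ satisfies the following finite list of conditions:

\medskip
$\bullet$ the inequalities defining $U$;

$\bullet$ the coefficients of $P$ have absolute value at most $1$, and $|P'(h)|=1$;

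$\bullet$ $|\theta/\dlog t|\geq1$ and $|g|>1$.

\medskip
We use quantifier elimination in algebraically closed valued fields. The image under $t$ of the set defined by these conditions is given by a Boolean combination of inequalities $|\Phi(t)|\leq|\Psi(t)|$, with $\Phi,\Psi\in k[t]$. This combination holds for the Gauss valuation of polyradius $((1,r_i))_i$. For small $\epsilon>0$, the Gauss valuation of real polyradius $(r_i^\epsilon)_i$ orders these finitely many polynomials in the same way. So there is a point $x'\in U$ which is Gauss in $t$ and satisfies all the conditions.

The triple $(t,h,P)$ is a chart for $x'$. Hence $\|\theta\|_{x'}=|\theta/\dlog t|_{x'}\geq1$, that is, $\|\theta\|_{x'}=1$. But then $\|\omega\|_{x'}=|g|_{x'}^{-1}<1$. As $U$ was arbitrary, this contradicts the hypothesis.~$\Box$

\section{Residues of \'etale classes and finiteness}

In this section $q=1$. We start from a complete algebraically closed field $k_0$ of characteristic $0$ and residue characteristic $p>0$, over which $X$ is defined. We fix a large extension $k$ of $k_0$.

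We use three theorems on Milnor $K$-theory. If $E$ has characteristic $0$, then ${\rm H}^n(E,\mu_{p^M}^{\otimes n})=K_n(E)/p^M$ \cite{Voe}. If $E$ has characteristic $p$, then ${\rm dlog}:K_n(E)/p\to\Omega^n_E$ is injective (\cite{BK}, Theorem 2.1), and $K_n(E)$ has no $p$-torsion \cite{Izh}.

\para{4.1} Let $\beta\in{\rm H}^n_{\text{\rm\'et}}(X,\mu_{p^M}^{\otimes n})$, and let $x$ be a point of $X\an$ or of $X_k\an$. The group of germs at $x$ of such classes is ${\rm H}^n(\hres(x),\mu_{p^M}^{\otimes n})$ (\cite{Ber93}, Proposition 4.2.4). So the germ $\beta(x)$ is a sum of symbols. Elements of $\hres(x)$ close to $1$ are $p^M$-th powers. The entries of the symbols can thus be taken to be rational functions invertible at $x$. Any such expression for $\beta(x)$ is valid on a neighborhood of $x$.

Now let $x\in X_k\an$. Send $f\in\hres(x)^\times$ to $\red{f/\lambda}$, where $\lambda\in k$ and $|\lambda|=|f|$. This is well defined modulo the divisible group $\red k^\times$. It respects the Steinberg relation modulo $p^M$; in the case $|f|>1$ this follows from $\{a,a\}=\{a,-1\}$. We obtain a homomorphism
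$$\res_x:K_n(\hres(x))/p^M\longrightarrow K_n\big(\red{\hres(x)}\big)/p^M.$$
Its kernel is generated by the symbols having an entry $1+h$ with $|h|<1$. Indeed, modulo these symbols, lifting the entries defines an inverse. We put
$$Z(\beta)=\{x\in X_k\an:\ \res_x\beta(x)\neq0\}.$$

\para{4.2} {\bf Lemma.} {\em 1) The set $Z(\beta)$ is compact.

2) Suppose that $\beta$ is a sum of symbols $\{f^{(j)}\}$ on $V\subset X_k\an$. Then $Z(\beta)\cap V\subset\bigcup_j(f^{(j)})^{-1}(S_n)$.

3) Every $x\in Z(\beta)$ has a neighborhood $U$, together with a logarithmic form $\theta$, such that $x\in U\cap\{\|\theta\|=1\}\subset Z(\beta)$.}

\pf The complement of $Z(\beta)$ is open, by the description of the kernel of $\res_x$. This proves 1).

If $x$ is not Gauss in $f^{(j)}$, the residues of the entries of this symbol are algebraically dependent. They lie in a function field $E/\red k$ of transcendence degree less than $n$. Then $\Omega^n_E=0$, so $K_n(E)$ is $p$-divisible. This proves 2).

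For 3), note that $x$ is Abhyankar by 2). Write $\res_x\beta(x)=p^i\xi$ with $i<M$, where $\xi\in K_n(\red{\hres(x)})$ is not divisible by $p$. Lift $\xi$ to a sum $\Xi$ of symbols of rational functions, and put $\theta=\dlog\Xi$. Then $\red\theta=\dlog\xi\neq0$, so $\|\theta\|_x=1$.

The germ $\beta(x)-p^i\Xi$ lies in the kernel of $\res_x$. Hence $\res_{x'}\beta(x')=p^i\res_{x'}\Xi$ for all $x'$ in a neighborhood $U$ of $x$. Let $x'\in U$ satisfy $\|\theta\|_{x'}=1$. It is Abhyankar by Lemma 0.3, and the reduction of $\theta$ at $x'$ is not zero. So $\res_{x'}\Xi$ is not divisible by $p$. Since there is no $p$-torsion, $p^i\res_{x'}\Xi$ is non-zero modulo $p^M$.~$\Box$

\para{4.3} {\bf Theorem.} {\em Assume that $Z(\beta)\neq\emptyset$. Then $\Sk(X_k)=Z(\beta)$, and $\Sk(X)$ is a compact connected skeleton of $X\an$.}

\pf By Lemma 4.2 and (0.7), the function $\|\omega\|$ is continuous and positive on the compact set $Z(\beta)$. Let $c>0$ be its {\em minimum} there, and let $Z$ be the compact set where this minimum is attained.

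Let $x\in Z$, and take $U$ and $\theta$ as in Lemma 4.2. Proposition 3.2 gives $\lambda$ with $\|\lambda\omega-\theta\|_x<1$. In particular $|\lambda|=1/c$. By the definition of the seminorm as an infimum, we can shrink $U$ so that $\|\lambda\omega-\theta\|<1$ on $U$.

At a point of $U$ where $\|\theta\|=1$, we then have $\|\omega\|=c$, and the point belongs to $Z$. At the other points of $U$ we have $\|\omega\|<c$. Corollary 2.6 now gives $Z=W_c=\Sk(X_k)$. Since $Z\subset Z(\beta)\subset W_c$, this set is $Z(\beta)$.

By (0.5), $\Sk(X)$ is the image of $Z(\beta)$. Every point of $X\an$ has a strictly affinoid neighborhood $V$ on which $\beta$ is a sum of symbols $\{f^{(j)}\}$. By Lemma 4.2, $\Sk(X)\cap V$ lies in $\bigcup_j(f^{(j)})^{-1}(S_n)$. This union is a compact skeleton on which $\|\omega\|$ is piecewise linear, by (0.7). So $\Sk(X)\cap V$ is either empty or the locus where a piecewise linear function on that skeleton is maximal. It is therefore a skeleton, and so is $\Sk(X)$ by (0.7). Connectedness is Theorem 2.5.~$\Box$

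\subsection*{The maximally degenerate case}

\para{4.4} {\bf Theorem.} {\em Let $X$ be defined over a finite extension of $\QQ_p$, with trivial canonical bundle. Assume that ${\rm H}^n(X_{\CC_p}\an,\QQ)\neq0$. Then $\Sk(X_{\CC_p})$ is a compact connected skeleton of dimension $n$.}

\pf We take $k_0=\CC_p$ and write $X$ for $X_{\CC_p}$. We shall find a class $\beta$ with $Z(\beta)\neq\emptyset$.

\para{4.4.1} {\em Choice of the class.} By \cite{Ber00}, Theorem 1.1, the map ${\rm H}^n(X\an,\QQ_p)\to{\rm H}^n_{\text{\rm\'et}}(X,\QQ_p)$ from topological to \'etale cohomology is injective. By Poincar\'e duality there are $\gamma\in{\rm H}^n(X\an,\ZZ)$ and $\beta\in{\rm H}^n_{\text{\rm\'et}}(X,\ZZ_p(n))$ with $\gamma\cup\beta\neq0$.

Choose an alteration $\pi:Y\to X$ such that $Y$ is connected and comes from a projective strictly semistable scheme over the ring of integers of a $p$-adic field \cite{dJ}. Then $\pi^*\gamma\cup\pi^*\beta\neq0$. Fix $M$ such that this product is non-zero modulo $p^M$, and reduce $\beta$ modulo $p^M$.

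\para{4.4.2} {\em Localization at a point.} The space $Y\an$ has a deformation retraction onto the dual complex of the special fiber, which has dimension at most $n$ \cite{Ber99}. So ${\rm H}^n(Y\an,\ZZ)$ is generated by pull-backs of classes supported at one interior point of each $n$-simplex. These points can be chosen freely.

The preimage of an open $n$-simplex is a domain
$$\{z\in\mathbb G_m^{n,\rm an}:\ |z_i|<1\text{ for all }i,\ |z_1\cdots z_n|>|\varpi|\},$$
where $\varpi$ is a uniformizer. On it the retraction is $(|z_1|,\dots,|z_n|)$. Choose the interior point $r$ so that its coordinates are multiplicatively independent modulo $|\CC_p^\times|$. Its preimage is then a single point, the Gauss point of polyradius $r$. We conclude that there are such a point $y$ and a class $\gamma_y$ with support in $\{y\}$ for which $\gamma_y\cup\pi^*\beta\neq0$.

By excision, this product depends only on the germ of $\pi^*\beta$ at $y$. Every element of $\hres(y)^\times$ has the form $\lambda z^I(1+h)$, with $\lambda\in\CC_p^\times$ and $|h|<1$. The germ is therefore
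$$m\{z_1,\dots,z_n\}+\text{symbols of the form }\pm\{1+h,f_2,\dots,f_n\},$$
with $m\in\ZZ/p^M$ and $|h(y)|<1$.

\para{4.4.3} {\em The coefficient $m$ is not zero.} It suffices to show that $\gamma_y\cup\{1+h,f_2,\dots,f_n\}=0$. Choose a neighborhood $V$ of $y$ on which the $f_i$ are invertible and $|h|<\epsilon$, for some $\epsilon<1$. Let $D$ be the open disc of radius $1/\epsilon$, with coordinate $s$.

The symbol $\{1+sh,f_2,\dots,f_n\}$ is defined on $V\times D$. Its product with $\gamma_y$ has support in the preimage of $y$, so it extends to a class of degree $2n$ on $Y\an\times D$. The higher direct images of $\mu_{p^M}^{\otimes n}$ under $Y\an\times D\to D$ are constant sheaves, by the comparison theorem for proper algebraic morphisms (\cite{Ber93}, Corollary 7.1.4). The restrictions of our class to $s=0$ and to $s=1$ are thus equal. The first one is zero.

\para{4.4.4} {\em Conclusion.} Let $y'\in Y_k\an$ be the Gauss point of polyradius $r$. Its residue field is a rational function field $\red k(u_1,\dots,u_n)$, where $u_i$ is the residue of a constant multiple of $z_i$. The residue of $\pi^*\beta$ at $y'$ is $m\{u_1,\dots,u_n\}$. It is non-zero, as one sees by applying $n$ tame symbols. Residues are compatible with field extensions, so $\pi(y')\in Z(\beta)$.

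By Theorem 4.3, $\Sk(X)$ is a compact connected skeleton, and it contains $\pi(y)$. Its dimension is at most $n$, by (0.7). The group $|\hres(\pi(y))^\times|/|\CC_p^\times|$ has rational rank $n$, because $\hres(y)$ is finite over $\hres(\pi(y))$. At a point of a skeleton of dimension $d$, this rank is at most $d$, since absolute values of functions are piecewise linear. Hence $\Sk(X)$ has dimension $n$.~$\Box$

\end{document}
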